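\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Db{\mathbf{D}^{\mathrm b}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Qbar{{\overline{\mathbb{Q}}}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\sym{\mathfrak{S}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Gl{Gl}
\DeclareMathOperator\Jac{Jac}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\Ho{H}
\DeclareMathOperator\pr{pr}

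\title{Admissible subcategories of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to equivalence, the categories which embed in the derived category of some Hilbert scheme of points on the projective plane. They are the smooth and proper categories which are defined over $\Qbar$ and whose diagonal decomposes in the Grothendieck group. The same answer holds for the (nested) Hilbert schemes of any rational surface defined over $\Qbar$. All these categories also embed in Hilbert schemes of some minimal surfaces of general type. For curves the situation is rigid: on Hochschild homology, every semiorthogonal decomposition of a symmetric product is a regrouping of Toda's.
\end{abstract}

\section{Introduction}
Many fully faithful functors into the derived category of the Hilbert scheme $S^{[n]}$ of a smooth projective complex surface are known. Krug and Sosna \cite{KS} embedded $\Db(S)$ when $\cO_S$ is exceptional. Belmans and Krug \cite{BK} showed that this hypothesis is needed for their functor, embedded several copies, and decomposed the derived category of the nested Hilbert scheme $S^{[n-1,n]}$. Further components come from Koseki's decomposition of symmetric powers \cite{Kos}, and Krug \cite{Kru} recently embedded moduli spaces of sheaves on del Pezzo and Enriques surfaces.

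Here we ask for the complete list: which categories embed in $\Db(S^{[n]})$ for some $n$?

\paragraph{Existence}
A smooth and proper category $\cA$ has \emph{decomposable diagonal} if the class of its diagonal bimodule lies in the image of
\[
 \mathrm K_0(\cA^{\mathrm{op}})\otimes\mathrm K_0(\cA)\to\mathrm K_0(\cA^{\mathrm{op}}\otimes\cA).
\]
This holds if $\cA$ has a full exceptional collection. We call an exceptional pair $(E,F)$ \emph{pure} if $\Hom^\bullet(E,F)$ is nonzero and concentrated in degrees of one parity.

\begin{alphatheorem}\label{thm:A}
Let $S$ be a smooth projective surface with a pure exceptional pair. Let $\cA$ be a smooth and proper category which is defined over $\Qbar$ and has decomposable diagonal. Then for all sufficiently large $n$ there is a fully faithful functor
\[
 \cA\hookrightarrow\Db(S^{[n]}).
\]
\end{alphatheorem}

Every rational surface has a pure pair, obtained by pulling back $(\cO,\cO(1))$ from $\PP^1$ or $\PP^2$. So do the fake projective planes with $21$ automorphisms. Indeed, by \cite{GKMS} they have an exceptional pair $(\cO_S,L^{-1})$ with $L^3\cong\omega_S$, and $\Ho^\bullet(S,L^{-1})\cong\CC^3[-2]$ by Kodaira vanishing and Riemann--Roch.

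\paragraph{Classification}
For rational surfaces over $\Qbar$ both conditions on $\cA$ are necessary.

\begin{alphatheorem}\label{thm:B}
Let $S$ be a smooth projective rational surface defined over $\Qbar$, for instance $\PP^2$. For a smooth and proper category $\cA$ over $\CC$ the following are equivalent:
\begin{enumerate}
 \item $\cA$ embeds in $\Db(S^{[n]})$ for some $n$;
 \item $\cA$ embeds in $\Db(S^{[n-1,n]})$ for some $n$;
 \item $\cA$ is defined over $\Qbar$ and has decomposable diagonal.
\end{enumerate}
In this case the embeddings exist for all sufficiently large $n$.
\end{alphatheorem}

Recall that a \emph{phantom} is a nonzero admissible subcategory whose Grothendieck group and Hochschild homology vanish.

\begin{alphacorollary}\label{cor:C}
Let $S$ be any rational surface, or a fake projective plane with $21$ automorphisms.
\begin{enumerate}
 \item For $n\gg0$ the category $\Db(S^{[n]})$ contains a phantom.
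 \item If $Y$ is a smooth projective variety defined over $\Qbar$ with a full exceptional collection, then $\Db(Y)$ embeds in $\Db(S^{[n]})$ for $n\gg0$.
\end{enumerate}
\end{alphacorollary}

For rational $S$ the Hilbert scheme also has a full exceptional collection \cite{KS}, so its semiorthogonal decompositions are very far from unique.

\paragraph{Symmetric products of curves}
Let $C$ be a smooth projective curve of genus $g\geq1$. For $n\leq g-1$ the category $\Db(C^{(n)})$ is indecomposable \cite{Lin}. For $n\geq g$ it decomposes into $n-g+1$ copies of $\Db(\Jac C)$ and one copy of $\Db(C^{(2g-2-n)})$, where the latter is zero if $n>2g-2$; see \cite{Tod,BK,JL}. Hochschild homology sees no other components.

\begin{alphatheorem}\label{thm:D}
Let $n\geq g$ and let $\Db(C^{(n)})=\langle\cA_1,\dots,\cA_m\rangle$ be any semiorthogonal decomposition. Then there are integers $a_i,b_i\geq0$ with $\sum a_i=n-g+1$ and $\sum b_i=1$, and isomorphisms of graded vector spaces
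\[
 \HH_\bullet(\cA_i)\cong\HH_\bullet(\Jac C)^{\oplus a_i}\oplus\HH_\bullet(C^{(2g-2-n)})^{\oplus b_i}.
\]
\end{alphatheorem}

In particular, Toda's decomposition has the largest possible number of components with nonzero Hochschild homology.

\paragraph{Method}
The proof of Theorem~\ref{thm:A} has three steps. A theorem of Efimov \cite{Efi} embeds $\cA$ in a category with a full exceptional collection. Section~\ref{sec:posets} embeds any such category over $\Qbar$ in the derived category of a finite poset. We add one exceptional object at a time, as in Orlov's construction of geometric realisations \cite{Orl}. Finally, Section~\ref{sec:boolean} finds every finite poset among the exceptional objects on $S^{[n]}$ considered in \cite{KS}. Unlike in Orlov's construction, the ambient variety depends on $\cA$ only through the number $n$.

\section{Preliminaries}

\subsection{Categories and gluing}
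A \emph{category} is an idempotent complete pretriangulated dg category over a field $k$, which will be $\QQ$, $\Qbar$ or $\CC$. Functors are dg quasi-functors, and an \emph{embedding} is a fully faithful one. A category over $\CC$ is \emph{defined over $\Qbar$} if it is the base change of a smooth and proper category over $\Qbar$. Categories with a full exceptional collection are assumed to be proper. An embedding of smooth and proper categories has admissible image.

\begin{theorem}[Efimov \cite{Efi}]\label{thm:efimov}
A smooth and proper category over a field has decomposable diagonal if and only if it embeds in a category with a full exceptional collection.
\end{theorem}

The \emph{gluing} along a functor $\Phi\colon\cB\to\cA$ is the category $\Gl(\Phi)=\langle\cA,\cB\rangle$ with
\[
 \Hom^\bullet(B,A)=0,\qquad\Hom^\bullet(A,B)=\Hom^\bullet_\cA(A,\Phi B)
\]
for $A\in\cA$ and $B\in\cB$. Every two-term semiorthogonal decomposition of a smooth and proper category has this form; see \cite{KL,Orl}.

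For $M\in\cA$ we write $\cA[M]$ for the gluing along the functor $\Db(k)\to\cA$ which sends $k$ to $M$. It does not change when $M$ is shifted. Categories with a full exceptional collection are exactly those obtained from zero by iterating this construction. An embedding $\cA\hookrightarrow\cA'$ induces an embedding $\cA[M]\hookrightarrow\cA'[M]$. Moreover, if $e\in\cB$ is exceptional, then
\begin{equation}\label{eq:glue}
 \cA[\Phi(e)]\cong\langle\cA,e\rangle\subset\Gl(\Phi).
\end{equation}

\subsection{Posets}
For a finite poset $P$, let $\Db(P)$ be the bounded derived category of covariant functors from $P$ to finite-dimensional $k$-vector spaces. We write $k_{\geq p}$ and $k_{\leq p}$ for the constant functors on the indicated subsets, extended by zero. These are the indecomposable projective and injective objects respectively, and all of them are exceptional.

The objects $k_{\geq p}$ form a full strong exceptional collection whose endomorphism algebra is the incidence algebra. Hence $\Db(P)$ embeds in $\Db(P')$ when $P\subset P'$ carries the induced order. Sending $p$ to $\{q\mid q\leq p\}$ realises any $P$ in this way inside the \emph{Boolean lattice} $B_m$ of subsets of $\{1,\dots,m\}$, for $m=|P|$.

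\subsection{Skew representations of symmetric groups}
Let $U_\lambda$ be the irreducible complex representation of $\sym_a$ attached to a partition $\lambda$ of $a$. Its restriction to $\sym_{a-j}\times\sym_j$ is
\[
 \bigoplus_{\mu\subset\lambda,\ |\mu|=a-j}U_\mu\otimes U_{\lambda/\mu}.
\]
The representation $U_{\lambda/\mu}$ has a basis $v_\tau$ indexed by the standard tableaux of shape $\lambda/\mu$. The adjacent transpositions act by Young's orthogonal form
\begin{equation}\label{eq:young}
 s_iv_\tau=r^{-1}v_\tau+\sqrt{1-r^{-2}}\;v_{s_i\tau}.
\end{equation}
Here $r$ is the content of the box containing $i+1$ minus the content of the box containing $i$. For $\nu\subset\mu\subset\lambda$, the summand $U_{\mu/\nu}\otimes U_{\lambda/\mu}$ of $U_{\lambda/\nu}$ is spanned by the tableaux in which $\mu/\nu$ is filled first, and the remaining tableaux span the other summands. See \cite{OV}.

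\section{Boolean lattices in Hilbert schemes}\label{sec:boolean}
This section contains the geometric part of the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:boolean}
Let $X$ be a smooth projective complex variety with a pure exceptional pair, and let $m\geq1$. Then $\Db(B_m)$ embeds in $\Db_{\sym_n}(X^n)$ for all sufficiently large $n$.
\end{proposition}

For a surface $S$ we have $\Db_{\sym_n}(S^n)\cong\Db(S^{[n]})$ by \cite{BKR,Hai}.

Let $(E,F)$ be the pair. After shifting $F$, the graded vector space $V=\Hom^\bullet(E,F)$ is concentrated in even degrees. Put $d=\dim V\geq1$.

For $T\subset\{1,\dots,n\}$, let $G_T\in\Db(X^n)$ be the box product with factor $E$ in the positions in $T$ and factor $F$ in the others. For a partition $\lambda$ of $a\leq n$ put
\[
 X_\lambda=\operatorname{Ind}_{\sym_a\times\sym_{n-a}}^{\sym_n}\bigl((E^{\boxtimes a}\otimes U_\lambda)\boxtimes F^{\boxtimes(n-a)}\bigr).
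\]
The underlying object is $\bigoplus_{|T|=a}G_T\otimes U_\lambda(T)$, where $U_\lambda(T)$ is the copy of $U_\lambda$ on which the permutations of $T$ act.

\begin{lemma}\label{lem:homs}
We have $\Hom^\bullet(X_\lambda,X_\mu)=0$ unless $\mu\subset\lambda$. If $\mu\subset\lambda$ and $j=|\lambda/\mu|$, then
\[
 \Hom^\bullet(X_\lambda,X_\mu)=\Hom_{\sym_j}(U_{\lambda/\mu},V^{\otimes j}).
\]
If moreover $\nu\subset\mu$ and $j'=|\mu/\nu|$, the composition of $f\colon X_\lambda\to X_\mu$ and $g\colon X_\mu\to X_\nu$ is
\begin{equation}\label{eq:composition}
 \frac1{j!\,j'!}\sum_{w\in\sym_{j+j'}}w\circ(g\otimes f)\circ\pr\circ\,w^{-1},
\end{equation}
where $\pr\colon U_{\lambda/\nu}\to U_{\mu/\nu}\otimes U_{\lambda/\mu}$ is the projection.
\end{lemma}

\begin{proof}
By the K\"unneth formula, $\Hom^\bullet(G_T,G_{T'})$ is $V^{\otimes(T\setminus T')}$ if $T'\subset T$, and zero otherwise. Composition is given by the tensor product. No signs occur, because $V$ is even.

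An equivariant morphism $X_\lambda\to X_\mu$ is therefore an $\sym_n$-invariant family of maps
\[
 f_{T,T'}\colon U_\lambda(T)\to U_\mu(T')\otimes V^{\otimes(T\setminus T')},\qquad T'\subset T.
\]
The pairs $(T,T')$, if there are any, form one orbit with stabiliser $\sym_{a-j}\times\sym_j\times\sym_{n-a}$. The last factor acts trivially, so the first two assertions follow from the branching rule.

The $(T,T'')$-component of the composition is $\sum_{T'}(g_{T',T''}\otimes1)\circ f_{T,T'}$. The intermediate sets $T'$ form one orbit under the permutations of $T\setminus T''$, with stabiliser $\sym_{j'}\times\sym_j$. This gives \eqref{eq:composition}.
\end{proof}

We will choose partitions for which these spaces are tensor powers of the line $\bigwedge^dV$. The difficulty is that the sum \eqref{eq:composition} could vanish. We exclude this by placing the relevant boxes far apart.

\begin{proof}[Proof of Proposition~\ref{prop:boolean}]
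Let $N>d$, and let $\lambda$ have $m$ columns, of heights $mN,(m-1)N,\dots,N$. For $I\subset\{1,\dots,m\}$, obtain $\lambda_I$ by removing the bottom $d$ boxes of each column in $I$. Then $\lambda_J\subset\lambda_I$ if and only if $I\subset J$. Take any $n\geq|\lambda|$ and write $X_I=X_{\lambda_I}$.

Suppose that $I\subset J$, and put $D=J\setminus I$ and $j=d|D|$. The shape $\lambda_I/\lambda_J$ consists of $|D|$ columns of height $d$, no two of which share a row. A standard tableau is determined by recording the column of each entry. This identifies $U_{\lambda_I/\lambda_J}$ with the vector space $W_D$ whose basis consists of the words containing each letter of $D$ exactly $d$ times.

The space $W_D$ does not depend on $N$, but the action $\rho_N$ of $\sym_j$ on it does. In \eqref{eq:young} we have $r=-1$ if the $i$th and $(i+1)$th letters agree, and $|r|\geq N-d+2$ otherwise. So as $N\to\infty$ the action $\rho_N$ converges to an action $\rho_\infty$, in which $s_i$ acts by $-1$ in the first case and exchanges the two letters in the second. This is the representation induced from the sign character of $\sym_d^{|D|}$.

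Multiplicities of irreducible representations are locally constant, so $\rho_N\cong\rho_\infty$ for large $N$. Lemma~\ref{lem:homs} and Frobenius reciprocity then give
\begin{equation}\label{eq:line}
 \Hom^\bullet(X_I,X_J)\cong\bigl(\textstyle\bigwedge^dV\bigr)^{\otimes|J\setminus I|}.
\end{equation}

Now let $I\subset J\subset K$, and put $D'=K\setminus J$ and $j'=d|D'|$. Choose nonzero $\rho_\infty$-equivariant maps $f\colon W_D\to V^{\otimes j}$ and $g\colon W_{D'}\to V^{\otimes j'}$. Averaging them with respect to $\rho_N$ gives morphisms $f_N\colon X_I\to X_J$ and $g_N\colon X_J\to X_K$, which converge to $f$ and $g$. Their composition converges to the expression \eqref{eq:composition} formed with $f$, $g$ and $\rho_\infty$.

Restrict this limit to the subspace $W_{D'}\otimes W_D\subset W_{D\cup D'}$, spanned by the words in which the letters of $D'$ come first. The action $\rho_\infty$ permutes words up to sign. Hence every permutation outside $\sym_{j'}\times\sym_j$ maps this subspace into $\ker(\pr)$, and the restriction equals $g\otimes f\neq0$. Thus $g_N\circ f_N\neq0$ for large $N$. Fix an $N$ for which this holds for all of the finitely many triples $I\subset J\subset K$. This choice does not depend on $n$.

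Let $\delta$ be the degree of $\bigwedge^dV$. By \eqref{eq:line} the objects $X'_I=X_I[\delta|I|]$ form a strong exceptional collection, with $\Hom(X'_I,X'_J)$ of dimension one for $I\subset J$ and zero otherwise. Choose nonzero morphisms $u_I\colon X'_\emptyset\to X'_I$. As compositions are nonzero, for $I\subset J$ there is a unique $u_{JI}$ with $u_{JI}u_I=u_J$. Uniqueness gives $u_{KJ}u_{JI}=u_{KI}$. So the endomorphism algebra of the collection is the incidence algebra of $B_m$, and the collection generates a copy of $\Db(B_m)$.
\end{proof}

\section{Embedding exceptional collections in posets}\label{sec:posets}
We next prove the algebraic statement needed for Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:posets}
Let $k=\QQ$ or $k=\Qbar$. Every category over $k$ with a full exceptional collection embeds in $\Db(P)$ for some finite poset $P$.
\end{proposition}

By induction on the length of the collection, it suffices to show the following.
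\begin{quote}
$(\ast)$ For every finite poset $P$ and every $M\in\Db(P)$, the category $\Db(P)[M]$ embeds in $\Db(P^+)$ for some finite poset $P^+$.
\end{quote}

\subsection{Rational coefficients}
Let $k=\QQ$. We first realise $M$ by a diagram of spaces.

\begin{lemma}\label{lem:spaces}
There are a finite simplicial complex $K$, a vertex $o$, and subcomplexes $K_p\ni o$ for $p\in P$, with $K_p\subset K_q$ for $p\leq q$, such that the diagram of simplicial chain complexes $p\mapsto C_\bullet(K_p,o;\QQ)$ is isomorphic in $\Db(P)$ to a shift of $M$.
\end{lemma}

\begin{proof}
Represent $M$ by a bounded complex of projectives. This amounts to a complex with a finite homogeneous basis, in which each basis element $x$ has a label $\ell(x)\in P$ and $\partial x$ only involves labels $\leq\ell(x)$. The complex $M(p)$ is spanned by the basis elements with label $\leq p$. After a shift, all homological degrees lie in $[N,2N-2]$ for some $N\geq2$.

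Starting from a point $o$, we attach one cell for each basis element, in order of increasing degree. The subcomplex $K_p$ consists of $o$ and the cells with label $\leq p$. Suppose that the $(i-1)$-skeleton has been built, and that its reduced rational cellular chains agree with $M$ in degrees $<i$.

Let $x$ have degree $i$ and label $p$. Then $\partial x$ is a class in $\Ho_{i-1}(K_p^{(i-1)};\QQ)$. The space $K_p^{(i-1)}$ is $(N-1)$-connected and $i-1\leq2N-2$. By the rational Hurewicz theorem, $c\,\partial x$ is represented by a map $S^{i-1}\to K_p^{(i-1)}$ for some integer $c\neq0$. Attach a cell along this map and let it correspond to $cx$. In the end the reduced cellular chain complexes of the $K_p$ form a diagram isomorphic to $M$.

To make the spaces simplicial, replace each cell by the simplicial mapping cone of a simplicial approximation of its attaching map, as in the proof of \cite[theorem~2C.5]{Hat}. The stages of the construction filter the diagram of simplicial chain complexes, and the $i$th graded piece has homology only in degree $i$. So this diagram is quasi-isomorphic to the cellular one.
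\end{proof}

\begin{proof}[Proof of $(\ast)$ for $k=\QQ$]
View $K$ as a subcomplex of a simplex $\Sigma$ of positive dimension. Let $Q$ be the poset of nonempty faces of $\Sigma$, ordered by inclusion. Extend the orders on $Q$ and $P$ to $P^+=Q\sqcup P$ by declaring $\sigma<p$ if and only if $\sigma$ is a simplex of $K_p$.

The projectives indexed by $P$ and by $Q$ give a decomposition
\[
 \Db(P^+)=\langle\Db(P),\Db(Q)\rangle=\Gl(\Phi).
\]
Here $\Phi(k_{\geq\sigma})$ is the constant representation on $\{p\in P\mid\sigma\in K_p\}$.

Let $e\in\Db(Q)$ be the complex which has $\bigoplus k_{\geq\sigma}$ in homological degree $i$, where $\sigma$ runs over the $i$-dimensional faces different from $o$, with the simplicial differential. Then $\Phi(e)$ is the diagram $p\mapsto C_\bullet(K_p,o;\QQ)$, which is a shift of $M$.

The value of $e$ at a face $\tau$ is $C_\bullet(\tau,o;\QQ)\simeq0$ if $o\in\tau$, and $C_\bullet(\tau;\QQ)\simeq\QQ$ otherwise. So $e\cong k_{\leq\tau_0}$, where $\tau_0$ is the face opposite to $o$. In particular $e$ is exceptional, and \eqref{eq:glue} gives the embedding.
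\end{proof}

This proves Proposition~\ref{prop:posets} over $\QQ$.

\subsection{Algebraic coefficients}
Over $\Qbar$ we again apply \eqref{eq:glue}. The functor $\Phi$ will be defined over $\QQ$, while the exceptional object will depend on the choice of a root of a polynomial.

Let $L=\QQ(\alpha)\subset\Qbar$ be a number field, and let $f$ be the minimal polynomial of $\alpha$, of degree $r$. Consider the free associative dg algebra
\[
 G=\QQ\langle t,\varepsilon\rangle,\qquad\deg t=0,\quad\deg\varepsilon=-1,\quad\mathrm d\varepsilon=f(t).
\]
We have $\Ho^0(G)=L$. We make $\Qbar$ into a module over $G_\Qbar$ by $t\mapsto\alpha$ and $\varepsilon\mapsto0$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
 \item The $G_\Qbar$-module $\Qbar$ is exceptional.
 \item The morphism $G\to L$ has a section in the homotopy category of dg $\QQ$-algebras.
 \item There are a category $\cE$ over $\QQ$ with a full exceptional collection and a functor $\cE\to\Perf G$ which is a Verdier quotient up to direct summands and has $G$ in its image.
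\end{enumerate}
\end{lemma}

\begin{proof}
(1) The standard resolution over a free algebra computes the derived endomorphisms as the complex
\[
 \Qbar\xrightarrow{\ 0\ }\Qbar\cdot t^*\xrightarrow{\pm f'(\alpha)}\Qbar\cdot\varepsilon^*
\]
in degrees $0,1,2$. We have $f'(\alpha)\neq0$.

(2) The successive obstructions to lifting the identity of $L$ to an $A_\infty$-morphism $L\to G$ lie in the Hochschild cohomology groups $\HH^{j+2}(L/\QQ,\Ho^{-j}(G))$ for $j\geq1$. They vanish because $L$ is separable over $\QQ$.

(3) Consider $\Db(\PP^1)[\cO(r)]=\langle\cO,\cO(1),e\rangle$. The right adjoint to the inclusion of $\Db(\PP^1)$ is a quotient functor which sends $e$ to $\cO(r)$. Following it by restriction to $\mathbb A^1$ gives a quotient functor to $\Perf\QQ[t]$. This functor sends each of the three exceptional objects to $\QQ[t]$. It sends the homogenisation $\tilde f\in\Ho^0(\cO(r))=\Hom(\cO,e)$ to $f$.

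To the dg category formed by the three objects, freely adjoin a morphism $\varepsilon\colon\cO\to e$ of degree $-1$ with $\mathrm d\varepsilon=\tilde f$. The objects remain an exceptional collection, and we let $\cE$ be the category they generate. Adjoining $\varepsilon$ and taking the dg quotient by a set of objects are both homotopy pushouts, so they commute. Hence the corresponding quotient of $\cE$ is Morita equivalent to the result of adjoining $\varepsilon$ to $\QQ[t]$, which is $G$.
\end{proof}

\begin{proof}[Proof of $(\ast)$ for $k=\Qbar$]
Write $\mathcal D$ for $\Db(P)$ with rational coefficients. The object $M$ comes from a bounded complex of projectives $M_L$ over some number field $L$. Extend scalars along the section $L\to G$ of Lemma~\ref{lem:G} to obtain
\[
 \mathcal M=M_L\otimes^{\mathbf L}_LG\in\mathcal D\otimes\Perf G.
\]
Then $\mathcal M\otimes^{\mathbf L}_G\Qbar\cong M$. The class of $\mathcal M$ in the Grothendieck group is an integral combination of the classes $[\QQ_{\geq p}\otimes G]$.

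The functor $\mathcal D\otimes\cE\to\mathcal D\otimes\Perf G$ is again a quotient up to summands, so its essential image is a dense triangulated subcategory. By Thomason's theorem \cite[theorem~2.1]{Tho}, an object lies in a dense subcategory as soon as its class comes from the Grothendieck group of that subcategory. The objects $\QQ_{\geq p}\otimes G$ lie in the image, so $\mathcal M$ lifts to some $\mathcal N\in\mathcal D\otimes\cE$.

Let $\cE^\vee\cong\cE^{\mathrm{op}}$ be the category of functors $\cE\to\Db(\QQ)$, and define
\[
 \Phi\colon\cE^\vee\to\mathcal D,\qquad\varphi\mapsto(\mathrm{id}\otimes\varphi)(\mathcal N).
\]
The category $\Gl(\Phi)$ is defined over $\QQ$ and has a full exceptional collection. By the rational case of Proposition~\ref{prop:posets}, it embeds in $\Db(P^+)$ for some $P^+$.

Now extend scalars to $\Qbar$, and let $\varphi\in\cE^\vee_\Qbar$ be the composition of $\cE_\Qbar\to\Perf G_\Qbar$ with $-\otimes^{\mathbf L}_{G_\Qbar}\Qbar$. Precomposition with a quotient functor is fully faithful, so $\varphi$ is exceptional by Lemma~\ref{lem:G}. We have $\Phi(\varphi)\cong\mathcal M\otimes^{\mathbf L}_G\Qbar\cong M$. By \eqref{eq:glue}, the category $\mathcal D_\Qbar[M]$ embeds in $\Gl(\Phi)_\Qbar$, and hence in $\Db(P^+)$.
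\end{proof}

\section{Admissible subcategories for surfaces}
We can now prove Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:C}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $\cA$ as the base change of a smooth and proper category $\cA_0$ over $\Qbar$. A decomposition of the diagonal of $\cA$ involves finitely many objects and exact triangles, so it is defined over a finitely generated $\Qbar$-algebra. Specialising at a $\Qbar$-point shows that $\cA_0$ has decomposable diagonal.

By Theorem~\ref{thm:efimov} and Proposition~\ref{prop:posets}, the category $\cA_0$ embeds in the derived category of a finite poset, and hence in $\Db(B_m)$ for some $m$. Extend scalars to $\CC$ and apply Proposition~\ref{prop:boolean}, together with the equivalence $\Db_{\sym_n}(S^n)\cong\Db(S^{[n]})$.
\end{proof}

The converse uses the rigidity of semiorthogonal decompositions \cite{KO,BOR}. We include the argument in the form that we need.

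\begin{lemma}\label{lem:rigid}
Let $X_0$ be a smooth projective variety over $\Qbar$, and let $X$ be its base change to $\CC$. Every admissible subcategory $\cA\subset\Db(X)$ is defined over $\Qbar$.
\end{lemma}

\begin{proof}
Let $T$ be a classical generator of $\Db(X_0)$, and let $B\to T_\CC\to A$ be the triangle with $A\in\cA$ and $B\in{}^\perp\cA$. Then $A$ generates $\cA$. Spread the triangle out to a family $B_u\to T\to A_u$ over an integral $\Qbar$-variety $U$, so that the original triangle lies over the generic point. After shrinking $U$ we have $\Hom^\bullet(B_u,A_u)=0$ for all $u$.

For $u\in U(\CC)$, the thick subcategories generated by $A_u$ and $B_u$ thus form a semiorthogonal decomposition $\langle\cA_u,\cB_u\rangle$. We have $\cA_u=\cA_v$ if and only if
\[
 \Hom^\bullet(B_u,A_v)=0=\Hom^\bullet(B_v,A_u).
\]
This is an open condition on $(u,v)$. As $U_\CC$ is connected, all $\cA_u$ equal $\cA$. Now take $u\in U(\Qbar)$.
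\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $S$ has a full exceptional collection, so does $S^{[n]}$ \cite{KS}. By \cite[corollary~F]{BK}, the category $\Db(S^{[n-1,n]})$ has a semiorthogonal decomposition with components $\Db(S\times S^{[i]})$ for $0\leq i\leq n-1$. So it has a full exceptional collection too, and it contains $\Db(S^{[n-1]})$.

Hence (3) implies (1) and (2) for all large $n$, by Theorem~\ref{thm:A}. Both Hilbert schemes are defined over $\Qbar$, so each of (1) and (2) implies (3) by Lemma~\ref{lem:rigid} and Theorem~\ref{thm:efimov}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Part (2) is a special case of Theorem~\ref{thm:A}.

For (1), Krah \cite{Kra} constructed a non-full exceptional collection of line bundles of maximal length on the blowup of $\PP^2$ in ten general points. Being exceptional is an open condition on the points, so it holds for some configuration over $\Qbar$. Being full is open as well, so the collection is not full for this configuration either. Its orthogonal is a phantom. By Lemma~\ref{lem:rigid} and Theorem~\ref{thm:efimov}, this phantom satisfies the hypotheses of Theorem~\ref{thm:A}.
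\end{proof}

\begin{remark}
In Theorem~\ref{thm:A} it is not enough to assume that $\cO_S$ is exceptional. For an Enriques surface, $S^{[n]}$ has even dimension and torsion canonical bundle, so its Euler form is symmetric. Thus not even $\Db(\PP^1)$ embeds in $\Db(S^{[n]})$.

We do not obtain a classification for surfaces with transcendental moduli, where further categories such as $\Db(S)$ itself can appear. The method also says nothing about surfaces without exceptional objects.
\end{remark}

\section{Admissible subcategories for curves}
It remains to prove Theorem~\ref{thm:D}. Put
\[
 X=C^{(n)},\qquad J=\Jac C,\qquad N=n-g+1,\qquad l=2g-2-n,\qquad Y=C^{(l)}.
\]
Then $l\leq g-2$, and $Y$ is empty if $l<0$. Both $X$ and $Y$ map to $J$, by Abel--Jacobi maps up to an automorphism of $J$. In the construction of Toda's decomposition given in \cite[section~6]{BK}, all embedding functors have kernels supported on the fibre products over $J$. The same then holds for their adjoints and for the projection functors. For $l<0$ we use Orlov's projective bundle formula instead.

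Let $R\subset\operatorname{End}\Ho^\bullet(X,\CC)$ be the linear span of the cohomological Fourier--Mukai transforms of kernels supported on $X\times_JX$. It is a subalgebra. We identify $\Ho^\bullet(X,\CC)$ with Hochschild homology, compatibly with Fourier--Mukai transforms \cite{MS}. Then $R$ preserves the Hochschild grading. Toda's decomposition gives
\begin{equation}\label{eq:toda}
 \Ho^\bullet(X,\CC)\cong\Ho^\bullet(J,\CC)^{\oplus N}\oplus\Ho^\bullet(Y,\CC).
\end{equation}
The matrices with scalar entries form a subalgebra $R_0=\operatorname{Mat}_N(\CC)\times\CC$ of $R$, where the second factor is omitted if $Y$ is empty.

\begin{lemma}\label{lem:radical}
If $C$ is not hyperelliptic, or if $l\leq1$, then $R=R_0\oplus R_+$ for a nilpotent ideal $R_+$.
\end{lemma}

\begin{proof}
We first show that the complement of the diagonal in $Y\times_JY$ has dimension less than $l$. For $l\leq1$ it is empty. Otherwise it lies over the Brill--Noether strata $W^r_l\setminus W^{r+1}_l$ with $r\geq1$, where the fibres are $\PP^r\times\PP^r$. The theorems of Clifford and Martens give $\dim W^r_l\leq l-2r-1$ for a non-hyperelliptic curve \cite[chapter~IV, theorem~5.1]{ACGH}, which proves the claim.

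Give $\Ho^i(J)$ weight $i-g$ and $\Ho^i(Y)$ weight $i-l$ in \eqref{eq:toda}. The matrix entries of an element of $R$ are induced by algebraic cycles on $Z_1\times_JZ_2$, with $Z_1,Z_2\in\{J,Y\}$. A cycle of dimension $s$ raises the weight by $\dim Z_1+\dim Z_2-2s$.

If $Z_1\neq Z_2$, then $s\leq l$, so this number is at least $g-l>0$. If $Z_1=Z_2$, it is nonnegative, and it is zero only for the diagonal. So $R$ does not decrease weights, and its weight-preserving part is $R_0$. Let $R_+$ consist of the elements which strictly raise weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $a\colon X\to J$ be the Abel--Jacobi map. By a theorem of Pirozhkov \cite{Pir}, admissible subcategories of the derived category of a smooth projective variety are stable under tensoring with perfect complexes pulled back from an abelian variety. So the projection functor $\pi_i$ onto $\cA_i$ commutes with these tensor products. For $x\in X$ and $y\neq a(x)$ we obtain
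\[
 \pi_i(\cO_x)\otimes^{\mathbf L}\mathbf La^*\cO_y\cong\pi_i(\cO_x\otimes^{\mathbf L}\mathbf La^*\cO_y)=0.
\]
Hence the kernel of $\pi_i$ is supported on $X\times_JX$, and $\pi_i$ induces an element $e_i\in R$. By \cite{Kuz}, the $e_i$ are orthogonal idempotents with sum $1$, and the image of $e_i$ is $\HH_\bullet(\cA_i)$.

Assume first that Lemma~\ref{lem:radical} applies, and let $\bar e_i\in R_0$ be the reduction of $e_i$ modulo $R_+$. The element $e_i\bar e_i+(1-e_i)(1-\bar e_i)$ lies in $1+R_+$, so it is a unit. It conjugates $\bar e_i$ to $e_i$. Therefore the images of $e_i$ and $\bar e_i$ are isomorphic as graded vector spaces. We take for $a_i$ and $b_i$ the ranks of the two components of $\bar e_i$. If $Y$ is empty, the choice of the $b_i$ is irrelevant.

In the remaining case $C$ is hyperelliptic and $l\geq2$, so $g\geq4$. Place $C$ in a smooth projective family over a smooth curve, with non-hyperelliptic general fibre. In a smooth projective family, a semiorthogonal decomposition of a fibre extends over an \'etale neighbourhood \cite{BOR}. Apply this to the relative symmetric product. The relative projection functors give idempotent endomorphisms of the vector bundles formed by the Hochschild homology of the fibres. So the dimensions of the spaces $\HH_j(\cA_i)$ are locally constant, and the result follows from the non-hyperelliptic case.
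\end{proof}

\begin{remark}
Theorem~\ref{thm:D} does not exclude phantoms in $\Db(C^{(n)})$, and it does not show that every decomposition arises from Toda's by mutations and regrouping.
\end{remark}

\end{document}
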